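\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HR}{\mathbb H^2\times\mathbb R}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\Et}{\widetilde{\mathrm E}(2)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2(\mathbb R)}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Finite total curvature in unimodular groups]{A complete minimal surface
with finite total curvature in a generic unimodular group is compact or a plane}
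\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the complete minimal surfaces with finite total curvature in every
simply connected unimodular three-dimensional Lie group whose left invariant
metric has a three-dimensional isometry group. In $\Sol$ and $\Et$ they are the
horizontal planes, in $\SU$ they are compact, and in $\SL$ there are none.
Neither embeddedness nor properness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of R. Osserman \cite{O}, a central place in the theory of
minimal surfaces of $\R^3$ has been held by the complete surfaces with finite
total curvature, that is, with $\int|K|\,dA<\infty$, where $K$ is the Gauss
curvature. It is natural to ask which other homogeneous three-manifolds contain
such surfaces, and what they look like.

\smallskip

In $\HR$ there is a rich theory. It was started by L. Hauswirth and
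H. Rosenberg \cite{HR}, and the ends were described in \cite{HNST}. R. Sa Earp
and E. Toubiana \cite{SET} showed that stable ends asymptotic to two vertical
lines have finite total curvature. L. Hauswirth, A. Menezes and
M. Rodr\'{\i}guez \cite{HMR} characterized finite total curvature by the
asymptotic boundary, and proved that their condition is also sufficient in
$\SL$ with a rotationally symmetric metric. In the Heisenberg space $\Nil$, a
recent theorem of J. M. Manzano \cite{Ma} implies that no entire minimal graph
has finite total curvature.

\smallskip

All these spaces have a circle of rotations about each point. This paper is
about spaces which do not, the best known being Thurston's geometry $\Sol$. Many
complete minimal surfaces have been constructed in $\Sol$, among them the
periodic surfaces of A. Menezes \cite{Me} and the helicoids and properly
embedded catenoids of C. Desmonts \cite{De}. To our knowledge, it was not known
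whether $\Sol$ contains a complete minimal surface with finite total curvature
other than a horizontal plane.

\smallskip

We prove that it does not, and we settle the same question for all unimodular
groups with a three-dimensional isometry group (Theorem \ref{main}). These are
$\Sol$ with any left invariant metric, the universal cover $\Et$ of the group of
rigid motions of the plane with any non-flat one, and $\SU$ and $\SL$ with any
one which is not rotationally symmetric. We also describe a single end with
finite total curvature. In the first two groups it converges to a horizontal
plane. In the last two it does not exist, and the total curvature of a complete
noncompact minimal surface grows at least linearly (Corollary \ref{growth}).

\smallskip

The hypothesis on the isometry group cannot be dropped. Besides the examples in
$\R^3$ and those covered by \cite{HMR}, the vertical planes of $\Nil$ and the
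universal covers of the Clifford tori of the Berger spheres are complete, flat
and minimal. Non-unimodular groups and nonzero mean curvature are not treated
here.

\smallskip

The difficulty is that the ambient curvature takes positive values, so that the
two terms in the Gauss equation may cancel. For instance, in $\Sol$ with the
metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$, consider the ruled minimal surface
\[
(s,t)\longmapsto \big(se^{-t}/\sqrt2,\ se^{t}/\sqrt2,\ t\big).
\]
Its metric is $ds^2+(1+s^2)dt^2$, so $K=-(1+s^2)^{-2}$ is integrable on each
strip $|t|\leq t_0$. Yet its normal approaches the vertical only at the rate
$1/|s|$, as on a catenoidal end. We must show that such a cancellation cannot
take place all around an end. We do so by solving two overdetermined systems,
one at unit scale and one at large scales.

\smallskip

As in \cite{SET}, we first control the normal at infinity by a curvature
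estimate, and then study a holomorphic quadratic differential at the puncture.
The differential is not new. In $\Sol$ it is the Hopf differential of the Gauss
map \cite{IL,DM}, and in general it can be read off from the Gauss map equation
of \cite{MMPR}. We include a short derivation. The last step uses a subharmonic
function of the height, as in the half-space theorem of B. Daniel, W. Meeks and
H. Rosenberg \cite{DMR}.

\section{Main theorem}

We begin with the ambient spaces, for which we refer to \cite{Mi,MP}.

Let $G$ be a simply connected unimodular three-dimensional Lie group with a left
invariant metric. Its Lie algebra $\g$ has an orthonormal basis $E_1,E_2,E_3$,
which we take to be positively oriented, such that
\[
[E_2,E_3]=c_1E_1,\qquad [E_3,E_1]=c_2E_2,\qquad [E_1,E_2]=c_3E_3 .
\]
Let $\mu:\g\to\g$ be the symmetric map with $\mu E_i=\mu_iE_i$, where
$\mu_i=\frac12(c_1+c_2+c_3)-c_i$. On left invariant fields the Levi-Civita
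connection is $\overline\nabla_XY=\mu X\times Y$.

\begin{definition}
We say that $G$ is {\em generic} if $c_1,c_2,c_3$ are pairwise distinct, that
is, if the eigenvalues of $\mu$ are simple. This is equivalent to the isometry
group of $G$ having dimension three.
\end{definition}

Let $G$ be generic. If no $c_i$ vanishes, then $G$ is $\SU$ or $\SL$. Otherwise
exactly one vanishes, and we always label it $c_3$. Then $G$ is $\Sol$ if
$c_1c_2<0$ and $\Et$ if $c_1c_2>0$. In both cases $G=\R^2\times\R$, with the
product
\[
(P,z)(P',z')=(P+e^{z\Lambda}P',z+z'),\qquad
\Lambda=\begin{pmatrix}0&-c_1\\ c_2&0\end{pmatrix}.
\]
Here $E_1,E_2$ are the columns of $e^{z\Lambda}$, and $E_3=\partial_z$ is the
gradient of $z$. The level sets of $z$ are called {\em horizontal planes}. They
are flat and minimal.

\begin{definition}
A {\em minimal end} is a minimal immersion of $[0,\infty)\times\mathbb S^1$ into
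$G$ whose induced metric is complete.

When $c_3=0$, we say that a minimal end {\em converges to a horizontal plane} if
the following hold:
\begin{enumerate}
\item the height $z$ has a finite limit at infinity;
\item outside a compact part, the projection $P$ is a finite covering of the
exterior of a disk of $\R^2$.
\end{enumerate}
Such an end is properly immersed.
\end{definition}

All surfaces are connected and immersed. Our result is the following.

\begin{theo}\label{main}
Let $G$ be generic.
\begin{enumerate}
\item If $G$ contains a minimal end with finite total curvature, then $G$ is
$\Sol$ or $\Et$, and the end converges to a horizontal plane.
\item Let $\Sigma$ be a complete minimal surface in $G$, without boundary and
with finite total curvature. Then either $G$ is $\Sol$ or $\Et$ and $\Sigma$ is
a horizontal plane, or $G$ is $\SU$ and $\Sigma$ is compact.
\end{enumerate}
\end{theo}

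We shall use the theorem of A. Huber \cite{H1}: if the negative part of $K$ is
integrable on a complete oriented surface, then so is $|K|$, and the surface is
conformally a compact Riemann surface with finitely many punctures. In
particular we obtain:

\begin{coro}
In a generic $G$, a complete noncompact minimal surface with $K\geq0$ outside a
compact set is a horizontal plane of $\Sol$ or $\Et$.
\end{coro}

In the two simple groups the proof gives more.

\begin{coro}\label{growth}
Let $G$ be $\SU$ or $\SL$ with a generic metric. There are $c,R_1>0$, depending
only on $G$, such that every intrinsic ball of radius $R\geq R_1$ in a complete
noncompact minimal surface of $G$ has total curvature at least $cR$.
\end{coro}

\bigskip

\noindent{\em Proof of Theorem \ref{main}.}
Passing to a double cover, we may assume that all surfaces are oriented. Let $N$
be the unit normal, $A$ the shape operator, $\nabla$ the intrinsic connection
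and $J=N\times\cdot$ the rotation by a right angle. By left translation we
regard vector fields along the surface as maps into $\g$. Thus
$N=\sum N_iE_i$ and $\overline\nabla_XY=dY(X)+\mu X\times Y$.

For a local orthonormal frame $e_1$, $e_2=Je_1$, $e_3=N$, we set
\[
m_{ij}=\la\mu e_i,e_j\ra,\qquad M=(m_{ij})_{i,j\leq2},\qquad
w=m_{13}e_1+m_{23}e_2,
\]
\[
r=\tr M=\tr\mu-m_{33}=\textstyle\sum c_iN_i^2,\qquad
\omega=\la\nabla e_1,e_2\ra .
\]
For tangent fields $X,Y$ we then have
\begin{equation}\label{conn}
(dY(X))^\top=\nabla_XY-\la w,X\ra JY,\qquad dN=JM-A .
\end{equation}
Since $A$ is symmetric and traceless, and so is $J(M-\frac r2I)$, we can write
\begin{equation}\label{dN}
dN=\tfrac r2J+B,\qquad
B=\begin{pmatrix}\beta_1&\beta_2\\ \beta_2&-\beta_1\end{pmatrix}.
\end{equation}
We put $|B|=(\beta_1^2+\beta_2^2)^{1/2}$. The proof is divided into six steps.

\begin{step}\label{hopf}
In any conformal coordinate $\zeta=x+iy$, the function
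$Q=\la B\partial_x,\partial_x\ra-i\la B\partial_x,\partial_y\ra$ is holomorphic.
Moreover
\begin{equation}\label{gauss}
K=m_{33}r-\tfrac14r^2-|w|^2-|B|^2+(m_{11}-m_{22})\beta_2-2m_{12}\beta_1 .
\end{equation}
\end{step}

\noindent{\em Proof of Step \ref{hopf}.}
Write $T=dN$, and $\curl T=(\nabla_{e_1}T)e_2-(\nabla_{e_2}T)e_1$. By
\eqref{conn}, the tangential part of $d(dN)=0$ is
\[
\curl T=JTJw=-\tfrac r2Jw+Bw .
\]
On the other hand \eqref{dN} gives $\curl T=-\frac12\nabla r+\curl B$, and
\[
-\tfrac12\nabla r=\tfrac12\nabla m_{33}=T^tw=-\tfrac r2Jw+Bw .
\]
Hence $\curl B=0$. For a symmetric traceless tensor this is the
Cauchy--Riemann equation for $Q$.

Next, $\omega=\la de_1,e_2\ra+\la w,\cdot\ra$ by \eqref{conn}. We have
$d\omega=-K\,dA$ and $d\la de_1,e_2\ra=-\det T\,dA$. Therefore
\[
K=\det T-\big(\la\nabla_{e_1}w,e_2\ra-\la\nabla_{e_2}w,e_1\ra\big).
\]
Differentiating $w=\mu N-m_{33}N$, we find
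$\nabla_Xw=(M-m_{33}I)TX+\la w,X\ra Jw$. So the term in parentheses equals
\[
(\tfrac r2-m_{33})r+2m_{12}\beta_1-(m_{11}-m_{22})\beta_2+|w|^2 .
\]
As $\det T=\frac14r^2-|B|^2$, we obtain \eqref{gauss}. \qed

\begin{step}\label{flat}
If $G$ contains a complete flat minimal surface, then $c_3=0$, and on this
surface $N=\pm E_3$ and $B=0$.
\end{step}

\noindent{\em Proof of Step \ref{flat}.}
We may assume that the surface is isometric to $\C$. By \eqref{gauss}, $B$ is
bounded, so $Q$ is constant. Choose a parallel frame for which $\beta_1=0$; then
$\beta_2=\beta$ is a real constant. Set
\[
p=\beta+\tfrac r2,\qquad q=\beta-\tfrac r2 ,
\]
and let $\partial_i$ be the derivative along $e_i$. By \eqref{conn} and
\eqref{dN},
\begin{align*}
\partial_1e_1&=-m_{13}e_2,&\partial_1e_2&=m_{13}e_1-pN,&\partial_1N&=pe_2,\\
\partial_2e_1&=-m_{23}e_2-qN,&\partial_2e_2&=m_{23}e_1,&\partial_2N&=qe_1 .
\end{align*}
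These formulas define two smooth vector fields on the compact manifold of
positive orthonormal frames of $\g$, and we still call them
$\partial_1,\partial_2$. Let $\mathcal F$ be the closure of the set of frames
taken by the surface. It is invariant under both flows. Hence an identity valid
on $\mathcal F$ may be differentiated along $\partial_1$ and $\partial_2$.

A direct computation gives
\begin{align*}
\partial_1r&=-2pm_{23},&\partial_2r&=-2qm_{13},\\
\partial_1m_{11}&=-2m_{12}m_{13},&\partial_2m_{22}&=2m_{12}m_{23},\\
\partial_1m_{13}&=pm_{12}-m_{13}m_{23},&
\partial_2m_{13}&=q(m_{11}-m_{33})-m_{23}^2,\\
\partial_1m_{23}&=p(m_{22}-m_{33})+m_{13}^2,&
\partial_2m_{23}&=qm_{12}+m_{13}m_{23},\\
\partial_1m_{12}&=m_{13}(m_{11}-m_{22}-p).
\end{align*}
Using $m_{11}+m_{22}=r=\tr\mu-m_{33}$, the equations $K=0$, $\partial_1K=0$ and
$\partial_2K=0$ become the following identities on $\mathcal F$:
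\begin{align}
m_{33}r&=\tfrac14r^2+m_{13}^2+m_{23}^2+\beta^2-\beta(m_{11}-m_{22}),\label{Fa}\\
p(m_{11}+p)\,m_{23}&=(p+2\beta)\,m_{12}m_{13},\label{Fb}\\
q(m_{22}-q)\,m_{13}&=(q+2\beta)\,m_{12}m_{23}.\label{Fc}
\end{align}

If $\beta=0$ and $r\equiv0$, then $w=0$ by \eqref{Fa}. So $N$ is one of the
vectors $\pm E_i$, and $c_i=r=0$. This is the desired conclusion.

Otherwise, consider a frame of $\mathcal F$ at which $|r|$ is maximal. At this
frame $(p,q)\neq(0,0)$, and $pm_{23}=qm_{13}=0$ because
$\partial_1r=\partial_2r=0$. Replacing $(e_1,e_2)$ by $(e_2,-e_1)$ changes
$(\beta,p,q)$ into $(-\beta,-q,-p)$. We may thus assume that $p\neq0$, so that
$m_{23}=0$. We reach a contradiction in each of two cases.

\medskip

\noindent{\bf First case:} $q\neq0$. Then $m_{13}=0$, and $m_{33}$ is an
eigenvalue of $\mu$. Since it is simple, the matrix
$(\partial_im_{j3})_{i,j\leq2}$ has determinant
$-pq\det(M-m_{33}I)\neq0$. Differentiating \eqref{Fb} and \eqref{Fc}, we
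conclude that the coefficients of $m_{13}$ and $m_{23}$ in them vanish. In
particular $m_{11}=-p$ and $m_{22}=q$. Adding, we get $r=-r$. Hence $r=0$ and
$p=q=\beta\neq0$. Now \eqref{Fa} reads $0=3\beta^2$, which is absurd.

\medskip

\noindent{\bf Second case:} $q=0$, that is, $p=r=2\beta\neq0$. Then \eqref{Fb}
gives $m_{12}m_{13}=0$, and \eqref{Fa} gives
\begin{equation}\label{Fd}
m_{13}^2=r(m_{33}-m_{22}).
\end{equation}
So $\partial_1m_{23}=0$, and the derivative of \eqref{Fb} along $\partial_1$ is
\[
0=m_{12}\,\partial_1m_{13}+m_{13}\,\partial_1m_{12}=rm_{12}^2-2m_{22}m_{13}^2 .
\]
Multiplying by $m_{12}$ we get $m_{12}=0$, and then $m_{22}m_{13}=0$. If
$m_{13}=0$, the matrix $(m_{ij})$ is diagonal and $m_{22}=m_{33}$ by \eqref{Fd}.
If $m_{22}=0$, then $m_{11}=r$, and the matrix has rank one by \eqref{Fd}.
Either way $\mu$ has a multiple eigenvalue, which is excluded. \qed

\begin{step}\label{normal}
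Let $D_j$ be intrinsic balls with centers $a_j$ and radii $R_j\to\infty$, each
relatively compact in the interior of a minimal surface of $G$. Assume that
$\int_{D_j}|K|\,dA\to0$. Then $c_3=0$, and $N_1$, $N_2$ and $|B|$ tend to $0$
along the sequence $(a_j)$.
\end{step}

\noindent{\em Proof of Step \ref{normal}.}
We claim that $|A|$ is uniformly bounded on the concentric balls of radii
$R_j-1$. If not, the usual point selection gives, along a subsequence, points
$b_j\in D_j$ with $\lambda_j=|A|(b_j)\to\infty$, such that $|A|\leq2\lambda_j$
on the ball of radius $1/\lambda_j$ about $b_j$, and this ball lies in $D_j$.
Dilate the ambient metric by the factor $\lambda_j$. A neighborhood of $b_j$ is
then a graph over a disk of fixed radius in the tangent plane. A subsequence of
these graphs converges smoothly to a minimal graph in $\R^3$ with $|A|=1$ at the
origin. The limit has positive total curvature. Since total curvature is scale
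invariant, this contradicts the hypothesis.

Translate $a_j$ to the identity. By the claim, any subsequence has a further
subsequence which converges smoothly, as pointed immersions, to a complete
minimal surface. The limit is flat, and Step \ref{flat} applies to it. \qed

\bigskip

\noindent{\bf Notation.}
Let $E$ be a minimal end with finite total curvature. By Huber's theorem, after
removing a compact part, $E$ is conformally parametrized by
$[0,\infty)\times\R/2\pi\Z$, with coordinate $\zeta=x+iy$ and metric
$e^{2u}|d\zeta|^2$. Step \ref{normal} shows that $c_3=0$. It also shows, for a
suitable orientation, that $N\to E_3$ and $B\to0$ as $x\to\infty$. We set
\[
n=(N_1,N_2),\qquad \delta=|n|+|B|^{1/2},\qquad S=e^u\delta .
\]
Thus $\delta\to0$ as $x\to\infty$. We may assume that $N_3>0$ on $E$, and from
now on we use the frame
\[
e_i=E_i-\frac{N_i}{1+N_3}(N+E_3),\qquad i=1,2 .
\]
For $i,j\leq2$ it satisfies $\la e_i,E_j\ra=\delta_{ij}+O(|n|^2)$ and
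$\la de_1,e_2\ra=O(|n||dN|)$. Also
\[
m_{i3}=-c_iN_i+O(|n|^3),\qquad m_{12}=O(|n|^2),\qquad
m_{kk}=\mu_k+O(|n|^2)\quad(k\leq 3).
\]
As $\mu_1-\mu_2=c_2-c_1$, $\mu_3=\frac12(c_1+c_2)$ and $r=c_1N_1^2+c_2N_2^2$,
formulas \eqref{conn}, \eqref{dN} and \eqref{gauss} give
\begin{gather}
dz(e_i)=-N_i,\qquad \omega(e_i)=-c_iN_i+O(\delta^3),\label{E1}\\
dn(e_1)=(\beta_1,\beta_2+\tfrac r2)+O(\delta^4),\qquad
dn(e_2)=(\beta_2-\tfrac r2,-\beta_1)+O(\delta^4),\label{E2}\\
K=(c_2-c_1)\Big(\beta_2+\tfrac12(c_1N_1^2-c_2N_2^2)\Big)+O(\delta^4).\label{E3}
\end{gather}
Define an angle $\psi$, modulo $2\pi$, by
$e^{-u}\partial_x=\cos\psi\,e_1+\sin\psi\,e_2$. Then
\begin{equation}\label{E4}
d\psi=u_x\,dy-u_y\,dx-\omega,\qquad Q=e^{2u+2i\psi}(\beta_1-i\beta_2).
\end{equation}
Finally, let $\alpha$ be the real number attached to $E$ by Proposition
\ref{factor} in the Appendix. The function $k=Ke^{2u}$ which appears there
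satisfies $|k|\leq CS^2$, by \eqref{E3}.

\begin{step}\label{scale}
We have $S\to0$ uniformly as $x\to\infty$.
\end{step}

We first solve the system which governs the limits at large scales.

\begin{lemma}\label{system}
Let $c_1\neq c_2$ be nonzero numbers. Let $X,Y$ be a frame and $v_1,v_2,t$ be
smooth functions on a surface, such that
\begin{gather*}
Xv_1=t,\qquad Xv_2=c_2v_2^2,\qquad Yv_1=-c_1v_1^2,\qquad Yv_2=-t,\\
[X,Y]=c_1v_1X+c_2v_2Y .
\end{gather*}
Then $t\equiv0$ and $v_1v_2\equiv0$.
\end{lemma}

\begin{proof}
Applying the formula for $[X,Y]$ to $v_2$ and to $v_1$, we obtain
\begin{equation}\label{Xt}
Xt=3c_2v_2t-c_1c_2v_1v_2^2,\qquad Yt=-3c_1v_1t+c_1c_2v_1^2v_2 .
\end{equation}
Put $\gamma=c_1c_2(c_2-c_1)v_1^2v_2^2$. From \eqref{Xt} we get
\[
c_1v_1Xt+c_2v_2Yt=\gamma,\qquad XYt-YXt=3(c_2-c_1)t^2-3\gamma+\gamma .
\]
These two expressions are equal, so $t^2=c_1c_2v_1^2v_2^2$.

Suppose that $v_1v_2\neq0$ on a disk. There $t=\kappa v_1v_2$, where $\kappa$ is
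a constant with $\kappa^2=c_1c_2$. Hence
\[
Xt=(c_1c_2+\kappa c_2)v_1v_2^2,\qquad Yt=-(c_1c_2+\kappa c_1)v_1^2v_2 .
\]
Comparing with \eqref{Xt}, the first equation gives $\kappa=c_1$ and the second
gives $\kappa=c_2$. This is a contradiction. So $v_1v_2\equiv0$, and therefore
$t\equiv0$.
\end{proof}

\noindent{\em Proof of Step \ref{scale}.}
Suppose that $\ell=\limsup_{x\to\infty}S$ belongs to $(0,\infty]$. We lift all
functions to the half-plane $x\geq0$. There are points $\zeta_j$ and numbers
$R_j\to\infty$ such that $\operatorname{Re}\zeta_j\to\infty$,
$S_j:=S(\zeta_j)\to\ell$, and
\[
S\leq2S_j\quad\text{on}\quad\{|\zeta-\zeta_j|\leq R_j/S_j\}.
\]
This is clear if $\ell<\infty$. If $\ell=\infty$, take a divergent sequence
$\zeta_j'$ with $S(\zeta_j')\to\infty$, and let $\zeta_j$ maximize
$(1-|\zeta-\zeta_j'|)S(\zeta)$ on the unit disk about $\zeta_j'$.

Put $\varepsilon_j=\delta(\zeta_j)$, which tends to $0$, and use the coordinate
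$\xi=S_j(\zeta-\zeta_j)$. The induced metric multiplied by $\varepsilon_j^2$ is
$e^{2u_j}|d\xi|^2$, where $u_j=u-u(\zeta_j)$.

We first find the limit of these metrics. Fix $\eta\in(0,1)$, and let $\xi$ stay
in a compact set. In Proposition \ref{factor}, split the integral at the radius
$\eta/S_j$. The inner part is at most $C\eta S_j$, because $|k|\leq CS_j^2$
there. The outer part is at most $(S_j/\eta)\int_{\{x'>x-1\}}|k|$, which is
$o(S_j)$. As $\eta$ is arbitrary, we conclude that
\[
u_j\longrightarrow(\alpha/\ell)\operatorname{Re}\xi
\quad\text{in }C^1_{\rm loc}(\C),
\]
where $\alpha/\infty=0$. The limit metric is flat. It is complete if
$\alpha/\ell=0$. Otherwise it is the universal cover of a punctured cone, and
its only incomplete geodesics are the lines $\operatorname{Im}\xi=$ const.

Now consider, as functions of $\xi$,
\[
n/\varepsilon_j,\qquad(\beta_1,\beta_2)/\varepsilon_j^2,\qquad
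z-z(\zeta_j),\qquad\psi .
\]
The first two are locally uniformly bounded, since $S\leq2S_j$. By \eqref{E1},
\eqref{E2} and \eqref{E4}, the first, third and fourth are locally uniformly
Lipschitz. The functions
\[
Q/S_j^2=e^{2u_j+2i\psi}(\beta_1-i\beta_2)/\varepsilon_j^2
\]
are holomorphic and bounded by $4$. So, along a subsequence, all four converge
locally uniformly on $\C$. We call the limits $v=(v_1,v_2)$, $(t,b)$, $Z$ and
$\psi_\infty$. The frames $(e_1,e_2)/\varepsilon_j$ converge to an orthonormal
frame $X,Y$ of the limit metric. By the choice of $\varepsilon_j$,
\begin{equation}\label{nontrivial}
|v|+(t^2+b^2)^{1/4}=1\quad\text{at }\xi=0 .
\end{equation}

Equations \eqref{E1}, \eqref{E2} and \eqref{E4} pass to the limit in the weak
sense, and the error terms disappear. They express the first derivatives of $v$,
$Z$ and $\psi_\infty$ in terms of $v,t,b$ and $\psi_\infty$. In turn $t$ and $b$
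are smooth functions of $\xi$ and $\psi_\infty$, through the holomorphic limit
of $Q/S_j^2$. Hence all the limits are smooth.

The total curvature of any fixed compact set of the $\xi$-plane tends to $0$.
Indeed this set covers a region of $E$ which goes to infinity, with bounded
multiplicity. So \eqref{E3} gives
\[
b=\tfrac12(c_2v_2^2-c_1v_1^2).
\]
By \eqref{E1}, the connection form of the frame $X,Y$ takes the values $-c_1v_1$
on $X$ and $-c_2v_2$ on $Y$, and
\[
XZ=-v_1,\qquad YZ=-v_2 .
\]
Together with \eqref{E2}, this shows that the hypotheses of Lemma \ref{system}
hold. Thus $t\equiv0$ and $v_1v_2\equiv0$. The equations now give
$|dv_i|=|c_i|v_i^2$, so each $v_i$ vanishes either everywhere or nowhere. By
\eqref{nontrivial}, exactly one of them vanishes nowhere.

Say $v_1$ vanishes nowhere and $v_2\equiv0$. In the other case the argument is
the same with $X$ and $Y$ interchanged. The integral curves of $Y$ are
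geodesics, and $Y(1/v_1)=c_1$ along them. Since $1/v_1$ has no zeros, none of
these geodesics is complete. It follows that $\alpha/\ell\neq0$, so that
$\ell<\infty$, and that $Y$ is tangent to the lines $\operatorname{Im}\xi=$
const. Then $X$ is tangent to the lines $\operatorname{Re}\xi=$ const, and $Z$
is strictly monotone along them. But $z$ is single-valued on $E$, so $Z$ has
period $2\pi i\ell$. This contradiction proves the step. \qed

\begin{step}\label{end}
The number $\alpha$ is a positive integer, and $E$ converges to a horizontal
plane.
\end{step}

\noindent{\em Proof of Step \ref{end}.}
By Step \ref{scale}, $k\to0$ uniformly. So Proposition \ref{factor} gives
$u_x\to\alpha$ and $u_y\to0$, uniformly as $x\to\infty$. Completeness forces
$\alpha\geq0$. By \eqref{E1}, the forms $dz$ and $\omega$ have size $O(S)$ with
respect to $|d\zeta|^2$. Hence \eqref{E4} gives
\[
\psi_x\to0,\qquad\psi_y\to\alpha .
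\]
As $\psi$ is well defined modulo $2\pi$, the number $\alpha$ is an integer.

Identify $\R^2$ with $\C$. On a circle $x=$ const, the oscillation of $z$ is
$o(1)$. If $z_0$ is one of its values there, then
\[
e^{-z_0\Lambda}P_y=e^u\big(ie^{i\psi}+o(1)\big).
\]
If $\alpha$ were $0$, the oscillation of $\psi$ on the circle would be $o(1)$
too, and the integral of $P_y$ over the circle could not vanish. Therefore
$\alpha\geq1$.

The function $Q$ is holomorphic and $2\pi i$-periodic, and $|Q|\leq S^2\to0$.
Hence $|Q|\leq Ce^{-x}$. Put $s=e^u|n|$, which is the norm of $dz$ with respect
to $|d\zeta|^2$. By \eqref{dN},
\[
|n_x|\leq Ce^u(|n|^2+|B|)\leq Ce^{-u}(s^2+e^{-x}).
\]
We integrate from infinity, using that $n\to0$ and that $u_x\geq\frac12$ for
large $x$. This gives
\[
s(x,y)\leq C\int_x^\infty e^{-(x'-x)/2}\big(s(x',y)^2+e^{-x'}\big)\,dx' .
\]
So $\sigma(x)=\sup_{x'\geq x,\,y}s(x',y)$ satisfies
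$\sigma\leq C(\sigma^2+e^{-x})$. Since $\sigma\to0$, we get
$\sigma\leq Ce^{-x}$ for large $x$. Consequently $z$ has a finite limit.

After a left translation, this limit is $0$. Then $P_x=e^u(e^{i\psi}+o(1))$, so
the derivative in $x$ of $P-\alpha^{-1}e^{u+i\psi}$ is $o(e^u)$. Integrating,
\[
P=\alpha^{-1}e^{u+i\psi}(1+o(1)).
\]
Thus $P$ is proper, and it winds $\alpha$ times along the circles $x=$ const. It
is a local diffeomorphism because $N_3>0$. Hence it is an $\alpha$-sheeted
covering over the exterior of a large disk. This proves the step, and part (1)
of the theorem. \qed

\begin{step}\label{global}
Let $\Sigma$ be as in part (2). If $c_3=0$, then $\Sigma$ is a horizontal plane.
Otherwise $G=\SU$ and $\Sigma$ is compact.
\end{step}

\noindent{\em Proof of Step \ref{global}.}
By Huber's theorem, $\Sigma$ is conformally a compact Riemann surface with
finitely many punctures, possibly none. Each puncture gives a minimal end with
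finite total curvature.

Suppose that $c_3=0$. By Step \ref{end}, $z$ is bounded on $\Sigma$. Since
$\mu$ is symmetric, $\sum_{i=1}^3e_i\times\mu e_i=0$. As $\Sigma$ is minimal, we
get
\[
\Delta z=\sum_{i=1}^2\la\mu e_i\times E_3,e_i\ra=-\la N\times\mu N,E_3\ra
=(c_2-c_1)N_1N_2 .
\]
Since $|\nabla z|^2=N_1^2+N_2^2$, the function $e^{|c_2-c_1|z}$ is subharmonic.
It is bounded, so it is constant. Thus $\Sigma$ covers a horizontal plane, and
hence is one.

Suppose now that no $c_i$ vanishes. By part (1), $\Sigma$ has no ends, so it is
compact. It remains to exclude $G=\SL$. In this case the $c_i$ take both signs,
so there is a unit vector $N_0\in\g$ at which the quadratic form $r$ vanishes.
Then $N_0^\perp$ is a subalgebra. The corresponding subgroup is a closed copy of
the affine group of the line, and its left cosets are the level sets of a
submersion $G\to\R$. Their normal $N_0$ is constant, so $A=JM$ by \eqref{conn},
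and they are minimal. At a maximum of the submersion on $\Sigma$, the maximum
principle shows that $\Sigma$ covers one of these cosets. This is impossible,
since they are not compact. The proof of Theorem \ref{main} is complete. \qed

\bigskip

\noindent{\em Proof of Corollary \ref{growth}.}
No $c_i$ vanishes. So, by Step \ref{normal}, there are $R_0,\varepsilon_0>0$
such that every intrinsic ball of radius $R_0$ in a complete minimal surface of
$G$ has total curvature at least $\varepsilon_0$. For a non-orientable surface,
apply this to the double cover and halve $\varepsilon_0$. In a complete
noncompact surface, a minimizing ray issues from every point. So a ball of
radius $R\geq4R_0$ contains at least $R/(4R_0)$ disjoint balls of radius $R_0$
centered on such a ray. \qed

\section{Appendix}

\begin{prop}\label{factor}
Let $e^{2u}|d\zeta|^2$ be a smooth complete metric on
$[0,\infty)\times\R/2\pi\Z$, and assume that $k=Ke^{2u}$ is integrable with
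respect to $dx\,dy$. Then there is $\alpha\in\R$ such that, uniformly as
$x\to\infty$,
\[
|u_x(\zeta)-\alpha|+|u_y(\zeta)|\leq o(1)
+C\int_{|\zeta'-\zeta|<1}\frac{|k(\zeta')|}{|\zeta'-\zeta|}\,dx'dy' .
\]
\end{prop}

\begin{proof}
By a theorem of Huber \cite{H2}, a complete end with integrable curvature is
normal in the sense of Finn \cite{F}. In our coordinate this means that
\[
u(\zeta)=ax+h(\zeta)-\frac1{2\pi}\int\log\big|1-e^{\zeta-\zeta'}\big|\,
k(\zeta')\,dx'dy',
\]
where $a\in\R$, and $h$ is harmonic and bounded near infinity. In particular the
gradient of $h$ tends to $0$. Differentiating,
\[
u_x-iu_y=a+o(1)-\frac1{2\pi}\int
\frac{e^{\zeta-\zeta'}}{e^{\zeta-\zeta'}-1}\,k(\zeta')\,dx'dy' .
\]
Where the distance between $\zeta$ and $\zeta'$ on the cylinder is less than
$1$, the kernel is $O(|\zeta-\zeta'|^{-1})$. Elsewhere it is bounded, and for
fixed $\zeta'$ it tends to $1$ as $x\to\infty$, uniformly in $y$. By dominated
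convergence, the statement holds with $\alpha=a-\frac1{2\pi}\int k$.
\end{proof}

\end{document}
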